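\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\mf}[1]{\mathfrak #1}
\newcommand{\dkp}{\dim_{k(\mf p)}}
\DeclareMathOperator{\length}{\lambda}
\DeclareMathOperator{\eh}{e}
\DeclareMathOperator{\ehk}{e_{HK}}
\DeclareMathOperator{\gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\chr}{char}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

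\begin{document}

\title[A universal bound for Hilbert--Kunz functions]
{A universal bound for Hilbert--Kunz functions and semicontinuity in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the error term of the Hilbert--Kunz function is controlled by the Hilbert--Samuel function, uniformly over all local rings and all positive characteristics. For Cohen--Macaulay rings the multiplicity alone controls it, and for hypersurfaces we find the optimal bound. It follows that Hilbert--Kunz multiplicity is upper semicontinuous in every Noetherian family of ideals, with no reducedness, F-finiteness, or finite type assumption. We also show that it is continuous under perturbations of a filter-regular sequence in any local ring, and that its values on Cohen--Macaulay rings of fixed dimension and characteristic form a closed set.
\end{abstract}

\maketitle

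\section{Introduction}

Let $(R,\mf m)$ be a Noetherian local ring of characteristic $p>0$, let $I$ be an $\mf m$-primary ideal, and let $M$ be a finite module of dimension $d$. For a power $q$ of $p$, the ideal $I^{[q]}$ is generated by the $q$th powers of the elements of $I$. Monsky proved in \cite{Monsky} that
\[
\length(M/I^{[q]}M)=\ehk(I,M)\,q^d+O(q^{d-1})
\]
for a real number $\ehk(I,M)$, the Hilbert--Kunz multiplicity. The left side is easy to follow as the ring varies. Understanding how $\ehk$ varies is therefore largely a matter of controlling the constant hidden in $O(q^{d-1})$.

\begin{example}\label{ex A}
Let $R_N=k[[x,y,z]]/(xy-z^N)$, and let $b$ be the remainder of $q$ modulo $N$. Counting monomials (cf.\ \cite{Conca}) gives
\[
\length(R_N/\mf m^{[q]})=q+2\sum_{i=1}^{q-1}\min(q,Ni)=\Bigl(2-\frac1N\Bigr)q^2-\frac{b(N-b)}{N}.
\]
For $N\ge2$ these rings share a Hilbert function, but their Hilbert--Kunz multiplicities are all different. Still, the error term never exceeds $q$.
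\end{example}

Estimates that are uniform in the ideal go back to Tucker (\cite{Tucker}). Estimates that are uniform over the localizations of one ring were found by Smirnov (\cite{semi}) and Polstra (\cite{Polstra}), and by Lyu and Meng (\cite{LyuMeng}) for all excellent rings.

For families, following Enescu and Shimomoto (\cite{EnescuShimomoto}), Smirnov proved in \cite{families} that Hilbert--Kunz multiplicity is upper semicontinuous if the base is F-finite and the family is of finite type, has reduced fibers, and satisfies two conditions on dimensions. The treatment of nilpotents is posed as a problem in \cite[Section~5.1]{families}. Carvajal-Rojas, Schwede, and Tucker (\cite{CST}) obtained related estimates at the points of the general fibers of a map of finite type. Datta and Simpson (\cite{DattaSimpson}) extended these to non-reduced equidimensional fibers, still in the F-finite and finite type setting. In each of these works the constant is attached to one ring or to one family.

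We show that the behavior in Example~\ref{ex A} is the general rule. Our main result, Theorem~\ref{main}, states that
\begin{equation}\label{eq intro}
\bigl|\length(M/I^{[q]}M)-\ehk(I,M)\,q^d\bigr|\le C\length(R/I)\,q^{d-1},
\end{equation}
where \emph{$C$ depends only on the embedding dimension of $R$ and the Hilbert function of $M$}. There are no further hypotheses, and $C$ does not depend on $p$. If $M=R$ is Cohen--Macaulay, then $C$ depends only on the multiplicity $\eh(R)$, and not even on the dimension (Theorem~\ref{CM}). For a hypersurface of multiplicity $r$, Theorem~\ref{hyper} gives the optimal inequalities
\[
\frac qr\Bigl(1-\Bigl(1-\frac1q\Bigr)^r\Bigr)\le\frac{\length(R/I^{[q]})}{\ehk(I)\,q^d}\le1 .
\]

The fibers of a Noetherian family have only finitely many Hilbert functions. Hence \eqref{eq intro} gives uniform convergence and upper semicontinuity with all the assumptions of \cite{families} listed above removed, and for modules as well as rings (Corollaries~\ref{ucon} and~\ref{cor semi}). The same holds for the answer given in \cite{families} to Miller's question from \cite{BLM} on reduction mod $p$ (Corollary~\ref{Miller}). A general result on reductions mod $p$ was also announced by P\'erez, Tucker, and Yao; see the introduction of \cite{families}.

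The estimate also compares rings that are not given as fibers of one Noetherian family. Polstra and Smirnov (\cite{PolstraSmirnov}) proved that $\ehk(R/(f_1,\dots,f_l))$ is $\mf m$-adically continuous in the parameters $f_i$ when $R$ is F-finite and Cohen--Macaulay and the completed quotient is reduced. Cox-Steib (\cite{CoxSteib}) extended this beyond Cohen--Macaulay rings. Corollary~\ref{perturb} treats filter-regular sequences in an arbitrary local ring and gives the optimal order of convergence. Corollary~\ref{closed} shows that a limit of Hilbert--Kunz multiplicities of Cohen--Macaulay rings of fixed dimension and characteristic is again such a multiplicity.

\subsection*{The approach and the plan of the paper}

The constants in \cite{families,PolstraSmirnov,LyuMeng} come from the order of a discriminant. This cannot give \eqref{eq intro}: the discriminant of $z^2-g$ may have arbitrarily large order, or vanish, while the Hilbert function stays the same.

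Instead, we view $M$ as a module over a Noether normalization equipped with commuting operators, and we compare it with the diagonal module that has the same eigenvalues. Let $\delta$ be a difference of two eigenvalues, $W$ a module of finite length, and $a$ a fixed fraction of $q$. On $W/\delta^aW$ the $q$th powers of the two eigenvalues coincide. On $\delta^aW$ the element $\delta$ is invertible up to an error $\length(W)/a$, whatever its order may be.

Section~\ref{s lengths} develops this dichotomy for several elements at once. Section~\ref{s HF} defines families and extracts from the Hilbert function the bounds that we need. Section~\ref{s main} contains the main theorem and its applications, and Section~\ref{s questions} lists some open problems. All rings are commutative and Noetherian, and $q=1$ is allowed.

\section{Isogenies and lengths}\label{s lengths}

In this section $B$ is any ring. For a $B$-module $X$ of finite length and $g\in B$, put
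\[
\nu_g(X)=\length(X/gX)=\length(0:_Xg).
\]

\begin{definition}
Two $B$-modules $X$ and $Y$ are \emph{$g$-isogenous} if there are $B$-linear maps $X\to Y$ and $Y\to X$ such that both compositions are multiplication by $g$.
\end{definition}

Isogenies are preserved by $B$-linear functors and by base change.

\begin{lemma}\label{nu}
Let $X$ and $Y$ be $B$-modules of finite length.
\begin{enumerate}
\item We have $\nu_{gh}(X)\le\nu_g(X)+\nu_h(X)$. The function $\nu_g$ is subadditive in short exact sequences and does not increase on passing to a subquotient.
\item If $X$ and $Y$ are $g$-isogenous, then $|\length(X)-\length(Y)|\le\max(\nu_g(X),\nu_g(Y))$.
\item For $a\ge0$ we have $\nu_g(g^aX)\le\length(X)/(a+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The module $gX/ghX$ is a quotient of $X/hX$. The rest of (1) follows from the two descriptions of $\nu_g$. In (2), the kernels of both maps are killed by $g$. For (3), the lengths of $g^iX/g^{i+1}X$ for $0\le i\le a$ are non-increasing, and their sum is at most $\length(X)$.
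\end{proof}

We will use (1) without further comment. In particular, a subquotient of $X$ that is killed by $g$ has length at most $\nu_g(X)$.

Fix a set $\Delta\subseteq B$ with at most $s$ elements and an integer $a\ge1$. For $\sigma\subseteq\Delta$, let $\mf b_\sigma=(\delta^a\mid\delta\in\sigma)$ and define
\[
G^j_\sigma(X)=H^j\Bigl(X/\mf b_\sigma X\otimes_B\bigotimes_{\delta\in\Delta\setminus\sigma}\bigl(B\to B/\delta^aB\bigr)\Bigr),
\]
where each two-term complex lies in degrees $0$ and $1$. This is a $B$-linear functor, and $G^j_\sigma(X)=G^j_\sigma(X/\mf b_\sigma X)$.

\begin{lemma}\label{strata}
Let $X$ be a $B$-module of finite length.
\begin{enumerate}
\item $\length(X)=\sum_{\sigma\subseteq\Delta}\sum_j(-1)^j\length(G^j_\sigma(X))$.
\item $\nu_g(G^j_\sigma(X))\le2^s\nu_g(X)$ for every $g\in B$.
\item $\nu_\delta(G^j_\sigma(X))\le2^s\length(X)/(a+1)$ for every $\delta\in\Delta\setminus\sigma$.
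\end{enumerate}
\end{lemma}
\begin{proof}
The complex defining $G^j_\sigma(X)$ has one summand $X/\mf b_\tau X$ for each $\tau\supseteq\sigma$, placed in degree $|\tau\setminus\sigma|$. This gives (2). It also shows that the right side of (1) equals
\[
\sum_\tau\length(X/\mf b_\tau X)\sum_{\sigma\subseteq\tau}(-1)^{|\tau\setminus\sigma|}=\length(X).
\]
For (3), let $K^\bullet$ be the complex obtained by omitting the tensor factor of $\delta$. Our complex is the total complex of the surjection $K^\bullet\to K^\bullet/\delta^aK^\bullet$, so $G^j_\sigma(X)\cong H^j(\delta^aK^\bullet)$. Now apply Lemma~\ref{nu}(3) to $K^j$.
\end{proof}

We will also need to pass from a matrix to its characteristic polynomial through a bounded number of exact sequences. The next lemma is an explicit form of a principle due to Almkvist (\cite{Almkvist}).

\begin{lemma}\label{Schur}
Let $Y$ be a square matrix over $B$. Let $Y_l$ be its upper left $l\times l$ corner, $\chi_l\in B[y]$ the characteristic polynomial of $Y_l$, and $X_l$ the module $B^l$ with $y$ acting by $Y_l$. Put $\chi_0=1$ and $X_0=0$. Then for each $l\ge1$ there is a $B[y]$-module $Z_l$ with exact sequences
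\[
0\to X_l\to Z_l\to B[y]/(\chi_{l-1})\to0,\qquad
0\to X_{l-1}\to Z_l\to B[y]/(\chi_l)\to0 .
\]
\end{lemma}
\begin{proof}
We have $X_l=\coker(y-Y_l)$ over $B[y]$. Write $y-Y_l$ in block form with upper left block $Q=y-Y_{l-1}$. Then
\[
\begin{pmatrix}1&0\\-w\adj Q&\chi_{l-1}\end{pmatrix}
\begin{pmatrix}Q&v\\w&y-Y_{ll}\end{pmatrix}
=\begin{pmatrix}Q&v\\0&\chi_l\end{pmatrix}.
\]
All three matrices have monic determinants, so they are injective. Let $Z_l$ be the cokernel of the right side. The factorization gives the first sequence, and the triangular shape gives the second.
\end{proof}

\section{Families and Hilbert functions}\label{s HF}

Our notion of a family is that of Lipman (\cite{Lipman}), with no additional conditions.

\begin{definition}\label{def family}
A \emph{family} $(R\to A,I,M)$ consists of a map of Noetherian rings $R\to A$, an ideal $I\subseteq A$ such that $A/I$ is a finite $R$-module, and a finite $A$-module $M$.
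\end{definition}

For $\mf p\in\Spec R$, write $M(\mf p)=M\otimes_Rk(\mf p)$ and let $I(\mf p)$ be the extension of $I$ to $A\otimes_Rk(\mf p)$. Suppose that $I$ has $n$ generators. The $I$-adic completion $\widehat M(\mf p)$ of $M(\mf p)$ is a finite module over $k(\mf p)[[X_1,\dots,X_n]]$, where the variables act by these generators. Its Hilbert function is
\[
H_{\mf p}(t)=\dkp I^tM(\mf p)/I^{t+1}M(\mf p).
\]
The following fact is implicit in the proof of \cite[Theorem~3.4]{families}.

\begin{lemma}\label{finite}
In a family, only finitely many functions $H_{\mf p}$ occur.
\end{lemma}
\begin{proof}
By Noetherian induction, it is enough to show that $H_{\mf p}$ is constant on a nonempty open set when $R$ is a domain. The module $\gr_I(M)$ is finite over the finitely generated $R$-algebra $\gr_I(A)$. By generic freeness, it becomes free over $R$ after we invert a nonzero element. Then every $M/I^tM$ is a finite projective $R$-module, so its fibers have constant dimension.
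\end{proof}

\subsection{Bounded Noether normalization}

The Hilbert function of a finite module $M$ over a local ring $(R,\mf m)$ is $t\mapsto\length(\mf m^tM/\mf m^{t+1}M)$. It enters the main theorem only through the following lemma.

\begin{lemma}\label{normalization}
Given $n$ and a function $H$, there is an integer $\beta$ with the following property. Let $k$ be an infinite field, and let $M\neq0$ be a finite $k[[X_1,\dots,X_n]]$-module with Hilbert function $H$ and dimension $d$. Then there are independent linear forms $x_1,\dots,x_d$ such that, over $S=k[[x_1,\dots,x_d]]$,
\begin{enumerate}
\item $M$ is finite and has a free resolution of total rank at most $\beta$;
\item $M$ is $c$-isogenous to a free module for some $0\ne c\in S$ with $\ord c\le\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $d=0$, then $S=k$ and we take $c=1$. So assume $d\ge1$.

We first recall why the Castelnuovo--Mumford regularity of $\overline M=\gr_{\mf m}(M)$ is bounded in terms of $n$ and $H$. There are only finitely many monomial submodules of $k[X]^{H(0)}$ whose quotient has Hilbert function $H$ (cf.\ \cite{Maclagan}). Otherwise, by K\"onig's lemma, there would be one of them, $U$, such that for each $t$ infinitely many of them agree with $U$ up to degree $t$. If $t$ exceeds the degrees of the generators of $U$, these all contain $U$ and hence equal $U$, a contradiction. The resulting finite list does not depend on $k$, and the Taylor resolution bounds the regularity of its members independently of $k$. Regularity does not decrease on passing to an initial submodule. So $\overline M$ has regularity at most some $b=b(n,H)$.

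Choose a linear system of parameters $x=x_1,\dots,x_d$ of $\overline M$. Then $M$ is finite over $S$. Regularity is computed by local cohomology, so $\overline M$ has the same regularity over $k[x]$. Thus the Koszul homology $H_i(x;\overline M)$ vanishes in degrees above $i+b$. Filtering the Koszul complex of $M$ by powers of $\mf m$, we get
\[
\sum_i\length(H_i(x;M))\le\sum_i\length(H_i(x;\overline M))\le2^d\sum_{t\le b}H(t).
\]
The left side is the total rank of the minimal resolution of $M$ over $S$, which proves (1).

Let $\bar u_1,\dots,\bar u_\mu$ be minimal homogeneous generators of $\overline M$ over $k[x]$. Their number $\mu$ and their degrees $d_i$ are bounded by the above. Order them so that $\bar u_1,\dots,\bar u_r$ form a basis over $k(x)$, and let $\overline F$ be the free module that these $r$ elements generate. The quotient $\overline M/\overline F$ is a torsion module whose Hilbert function belongs to a finite list depending on $n$ and $H$. Hence there is a bounded $t$ with
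\[
\dim_kk[x]_t>\sum_{i>r}\dim_k(\overline M/\overline F)_{t+d_i}.
\]
So some nonzero form $\gamma\in k[x]_t$ satisfies $\gamma\bar u_i\in\overline F$ for all $i$.

Lift $\bar u_i$ to $u_i\in\mf m^{d_i}M$. Then $F=\sum_{i\le r}Su_i$ is free, and $\mf m^lM=\sum_i(x)^{l-d_i}u_i$ for all $l$ by completeness, where nonpositive powers of $(x)$ mean $S$. Therefore, for $i>r$,
\[
\gamma u_i\equiv\sum_{j>r}a_{ij}u_j\pmod F,\qquad a_{ij}\in S,\quad\ord a_{ij}\ge t+1+d_i-d_j .
\]
The element $c=\det(\gamma\cdot1-(a_{ij}))$ kills $M/F$ and has initial form $\gamma^{\mu-r}$. The inclusion $F\to M$ and the map $c\colon M\to F$ give (2).
\end{proof}

\section{Uniform convergence and semicontinuity}\label{s main}

We begin in the following setting. Let $k$ be an algebraically closed field of characteristic $p$, let $S=k[[x_1,\dots,x_d]]$ and $P=S[z_1,\dots,z_m]$ with $m\ge1$, and let $J\subset P$ be an $(x,z)$-primary ideal. Let $M\ne0$ be a $P$-module such that, over $S$,
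\begin{itemize}
\item $M$ has a finite free resolution $F_\bullet$ of total rank at most $\beta$, and
\item $M$ is $c$-isogenous to $S^r$, where $0\ne c\in S$.
\end{itemize}
In particular, $r\le\beta$.

Let $\Omega$ be an algebraic closure of the fraction field of $S$. The commuting operators $z_j$ can be simultaneously triangularized on $\Omega\otimes_SM$. Let $\alpha_1,\dots,\alpha_r\in\Omega^m$ be their joint eigenvalues, listed with multiplicity. The coordinates $\alpha_{ij}$ are integral over $S$. For a module-finite $S$-algebra $B\subseteq\Omega$ that contains them, let $J(\alpha_i)\subseteq B$ be the ideal generated by all $f(\alpha_i)$ with $f\in J$. Define the finite length $B$-modules
\[
W=B\otimes_SM/J^{[q]}M,\qquad N_i=B/J(\alpha_i)^{[q]},\qquad E=W\oplus N_1\oplus\dots\oplus N_r .
\]

\begin{proposition}\label{compare}
There is a constant $C(m,\beta)$, depending only on $m$ and $\beta$, with the following property. In the setting above there is a module-finite $S$-algebra $B_0\subseteq\Omega$ such that, for every module-finite $B$ with $B_0\subseteq B\subseteq\Omega$ and every $q$,
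\[
\Bigl|\length(W)-\sum_{i=1}^r\length(N_i)\Bigr|\le C(m,\beta)\Bigl(\frac{\length(E)}q+\nu_c(E)\Bigr).
\]
\end{proposition}
\begin{proof}
Put $\theta=\length(E)/q+\nu_c(E)$. All constants implied by $O(\cdot)$ in this proof depend only on $m$ and $\beta$. If $q<\beta$, then $\length(E)\le\beta\theta$ and we are done. So assume $q\ge\beta$.

Choose $m\beta^2$ linear forms $y_t$ in $z_1,\dots,z_m$ over $k$ such that any $m$ of them are linearly independent. Lift the action of each $y_t$ on $M$ to a chain endomorphism of $F_\bullet$, and write it as a matrix on each term. Let $\Phi_t$ be the product of the characteristic polynomials of all the upper left corners of these matrices, including the matrices themselves. It is monic of degree at most $\beta^2$. Let $B_0$ be generated over $S$ by the $\alpha_{ij}$ and the roots of all the $\Phi_t$.

Fix $B\supseteq B_0$ with fraction field $K$, and put $L=B\otimes_SM$. Multiplication by $c$ on $L$ factors through $B^r$, so $c$ kills the torsion of $L$.

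Let $\Delta$ be the set of all differences of two distinct roots of the same $\Phi_t$. It has at most $s=m\beta^6$ elements. We use Lemma~\ref{strata} with $a=\lfloor(q-\beta)/s\rfloor+1$, for which
\begin{equation}\label{eq a}
a+1\ge q/s\qquad\text{and}\qquad s(a-1)+1\le q-\beta+1 .
\end{equation}
By part (1) of that lemma, it suffices to fix one functor $G=G_\sigma^j$ and prove that
\begin{equation}\label{eq goal}
\length(G(W))=\sum_{i=1}^r\length(G(N_i))+O(\theta).
\end{equation}
By parts (2) and (3),
\begin{equation}\label{eq small}
\nu_g(G(X))=O(\theta)
\end{equation}
whenever $X$ is a quotient of a direct sum of $O(1)$ copies of $E$ and $g$ is a product of $O(1)$ factors from $\{c\}\cup(\Delta\setminus\sigma)$. Let $\mf d\subseteq B$ be the ideal generated by $\sigma$, and put $\mf b=\mf b_\sigma$. By \eqref{eq a},
\begin{equation}\label{eq db}
\mf d^{\,q-\beta+1}\subseteq\mf b .
\end{equation}

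If $\alpha_i\not\equiv\alpha_l$ modulo $\mf d$, then $y_t(\alpha_i)\equiv y_t(\alpha_l)$ for at most $m-1$ values of $t$. There are fewer than $\beta^2$ such pairs, so we can choose $y=y_t$ for which
\begin{equation}\label{eq separate}
y(\alpha_i)\equiv y(\alpha_l)\pmod{\mf d}\quad\Longrightarrow\quad\alpha_i\equiv\alpha_l\pmod{\mf d}.
\end{equation}
Put $\Phi=\Phi_t$ and $D=B[y]/(\Phi)$. By the Cayley--Hamilton theorem, $B\otimes_SF_\bullet\to L$ is a complex of $D$-modules. In particular, every $y(\alpha_i)$ is a root of $\Phi$. If $X$ is a $D$-module, then $D$ acts on $G(X)$ by functoriality.

Call the congruence classes modulo $\mf d$ of the roots of $\Phi$ \emph{clusters}, and factor $\Phi=\prod_\kappa\Phi_\kappa$ accordingly. We write $i\in\kappa$ if $y(\alpha_i)$ lies in the cluster $\kappa$, and we let $r_\kappa$ be the number of such $i$. Let $\rho\neq0$ be the product of the resultants of all pairs of distinct factors $\Phi_\kappa$. A difference of roots from different clusters is not in $\mf d$, so $\rho$ is a product of $O(1)$ elements of $\Delta\setminus\sigma$.

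Since $\rho$ lies in the ideal $(\Phi_\kappa,\Phi/\Phi_\kappa)$ of $B[y]$, there is $\pi_\kappa\in D$ congruent to $\rho$ modulo $\Phi_\kappa$ and to $0$ modulo $\Phi/\Phi_\kappa$. The ring $D$ embeds in $\prod_\kappa K[y]/(\Phi_\kappa)$, so
\[
\sum_\kappa\pi_\kappa=\rho,\qquad\pi_\kappa^2=\rho\pi_\kappa,\qquad\pi_\kappa\pi_{\kappa'}=0\quad(\kappa\ne\kappa').
\]
Hence $G(W)$ is $\rho$-isogenous to $\bigoplus_\kappa\pi_\kappa G(W)$. Lemma~\ref{nu}(2) and \eqref{eq small} give
\begin{equation}\label{eq split}
\length(G(W))=\sum_\kappa\length(\pi_\kappa G(W))+O(\theta).
\end{equation}
If $r_\kappa=0$, then $\pi_\kappa$ kills $K\otimes_BL$. In that case $c\pi_\kappa L=0$, and the corresponding term of \eqref{eq split} is $O(\theta)$. Now fix a cluster $\kappa$ with $r_\kappa>0$ and an index $i\in\kappa$, and put $\pi=\pi_\kappa$.

\begin{claim}\label{claim scalar}
$\length(\pi G(W))=\length(\pi G(L\otimes_BN_i))+O(\theta)$.
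\end{claim}
\begin{proof}[Proof of the claim]
Fix a coordinate $z_j$ and put $u=z_j-\alpha_{ij}$. The characteristic polynomial of $u$ on $\pi(K\otimes_BL)$ is
\[
\psi(u)=\prod_{l\in\kappa}\bigl(u-(\alpha_{lj}-\alpha_{ij})\bigr).
\]
So $\pi\psi(u)L$ is torsion, and $c\pi\psi(u)L=0$. In the remainder of $u^q$ on division by $\psi(u)$, the coefficient of $u^h$ is a homogeneous polynomial of degree $q-h$ in the differences $\alpha_{lj}-\alpha_{ij}$, and only exponents $h<r_\kappa\le\beta$ occur. These differences lie in $\mf d$ by \eqref{eq separate}. By \eqref{eq db},
\[
c\pi(z_j^q-\alpha_{ij}^q)L=c\pi u^qL\subseteq\mf bL .
\]
It follows that $c\pi(f^q-f(\alpha_i)^q)L\subseteq\mf bL$ for every $f\in P$. Thus multiplication by $c\pi$ induces $D$-linear maps in both directions between
\[
L/(\mf bL+J^{[q]}L)\qquad\text{and}\qquad L/(\mf bL+J(\alpha_i)^{[q]}L),
\]
and both compositions equal $c^2\pi^2$. The functor $G$ takes these two modules to $G(W)$ and $G(L\otimes_BN_i)$. Since $\pi$ acts as $\rho$ on its own image, $\pi G(W)$ and $\pi G(L\otimes_BN_i)$ are $(c\rho)^2$-isogenous. We conclude by Lemma~\ref{nu}(2) and \eqref{eq small}.
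\end{proof}

\begin{claim}\label{claim rank}
$\length(\pi G(L\otimes_BN_i))=r_\kappa\length(G(N_i))+O(\theta)$.
\end{claim}
\begin{proof}[Proof of the claim]
For a finite $D$-module $X$, put $T(X)=G(X\otimes_BN_i)$ and
\[
\df(X)=\length(\pi T(X))-\dim_K\bigl(\pi(K\otimes_BX)\bigr)\cdot\length(G(N_i)).
\]
We must show that $\df(L)=O(\theta)$.

Let $(X_\bullet,\partial)$ be a complex of $D$-modules whose terms have $O(1)$ generators over $B$ in total. Suppose that multiplication by $c$ on $X_\bullet$ has a $B$-linear null-homotopy. We assert that
\begin{equation}\label{eq additive}
\sum_l(-1)^l\df(X_l)=O(\theta).
\end{equation}
Indeed, $K\otimes_BX_\bullet$ is exact, and so is its direct summand $\pi(K\otimes_BX_\bullet)$. Next, $c$ kills the homology of $T(X_\bullet)$, because $T$ is a $B$-linear functor. If $v$ is a cycle of $\pi T(X_\bullet)$, then $cv=\partial w$ for some $w$, and $c\rho v=c\pi v=\partial(\pi w)$. So the homology of $\pi T(X_\bullet)$ is killed by $c\rho$, and it has length $O(\theta)$ by \eqref{eq small}. This proves \eqref{eq additive}.

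In particular, $\df$ is additive up to $O(\theta)$ on short exact sequences of $D$-modules that are free of rank $O(1)$ over $B$, since these sequences split over $B$.

Let $\mu$ be a root of $\Phi$. On $B[y]/(y-\mu)$ the element $\pi$ acts as $\rho$ if $\mu$ lies in $\kappa$, and as $0$ otherwise. So $\df(B[y]/(y-\mu))$ is $-\nu_\rho(G(N_i))$ or $0$, and in both cases it is $O(\theta)$. Filtering by such modules, we get $\df(B[y]/(\chi))=O(\theta)$ for every monic divisor $\chi$ of $\Phi$.

Apply Lemma~\ref{Schur} to the matrix of $y$ on one term of $B\otimes_SF_\bullet$. The module $Z_l$ is free over $B$. It is a $D$-module, because it is killed by $\chi_{l-1}\chi_l$, which divides $\Phi$. The two exact sequences of that lemma give $\df(X_l)=\df(X_{l-1})+O(\theta)$. By induction on $l$, the value of $\df$ on each term of $B\otimes_SF_\bullet$ is $O(\theta)$.

Finally, multiplication by $c$ on $M$ factors through $S^r$, so it lifts to a map $M\to F_0$. The augmented complex $F_\bullet\to M$ is exact and the $F_l$ are free, so this lift extends to an $S$-linear null-homotopy of $c$. The homotopy survives base change to $B$. Hence \eqref{eq additive} applies to $B\otimes_SF_\bullet\to L$ and gives $\df(L)=O(\theta)$.
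\end{proof}

If $l\in\kappa$ and $f\in J$, then $f(\alpha_l)^q-f(\alpha_i)^q\in\mf d^q\subseteq\mf b$. Thus $N_l/\mf bN_l=N_i/\mf bN_i$, and $G(N_l)=G(N_i)$. The two claims now give
\[
\length(\pi_\kappa G(W))=\sum_{l\in\kappa}\length(G(N_l))+O(\theta).
\]
Substituting this into \eqref{eq split} proves \eqref{eq goal}.
\end{proof}

The ring $B$ need not be flat over $S$. To return to $S$ we let $B$ run through the roots of $B_0$ and normalize lengths, in the spirit of Faltings (\cite{Faltings}). We will use the standard bound
\begin{equation}\label{eq order}
\length\bigl(S/((x)^{[q]},u)\bigr)\le\ord(u)\,q^{d-1}\qquad(0\ne u\in S).
\end{equation}
For a nonunit $u$ it holds because, after a linear change of variables, $S/(u)$ is free of rank $\ord u$ over $k[[x_1,\dots,x_{d-1}]]$.

\begin{lemma}\label{limit}
Let $B_0\subseteq\Omega$ be a module-finite $S$-algebra of rank $w$ that contains the $\alpha_{ij}$. Let $B=B_0^{1/q'}$, where $q'\to\infty$ through powers of $p$.
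\begin{enumerate}
\item For every $S$-module $X$ of finite length, $\length(B\otimes_SX)/(wq'^d)\to\length(X)$.
\item For every $q$, we have $\length(N_i)/(wq'^d)\to h_iq^d$, where $h_i$ does not depend on $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The ring $B$ is local and module-finite over $S$, with residue field $k$. So all lengths are dimensions over $k$.

The $S$-module $B_0$ is $u$-isogenous to $S^w$ for some $0\ne u\in S$. Hence $B\otimes_SX$ and $(S^{1/q'}\otimes_SX)^w$ are $u^{1/q'}$-isogenous over $S^{1/q'}$. The second module has length $wq'^d\length(X)$. Suppose $B_0$ has $\mu$ generators over $S$. Filtering $X$ by copies of $k$, we see that $\nu_{u^{1/q'}}$ of either module is at most
\[
\mu\length(X)\length\bigl(S/((x)^{[q']},u)\bigr)\le\mu\length(X)\ord(u)\,q'^{d-1}.
\]
Now (1) follows from Lemma~\ref{nu}(2).

For (2), let $J_i\subseteq B_0$ be generated by the $f(\alpha_i)$ with $f\in J$. Raising to the power $q'$ gives $\length(N_i)=\length(B_0/J_i^{[qq']})$. So $h_i=\ehk(J_i,B_0)/w$, or $h_i=0$ if $J_i=B_0$.
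\end{proof}

\begin{corollary}\label{estimate}
In the setting above, put $\varphi(q)=\length(M/J^{[q]}M)$ and $C=C(m,\beta)$. There is a real number $h$ such that, for all $q$,
\begin{align*}
|\varphi(q)-hq^d|&\le C\Bigl(\frac{\varphi(q)+hq^d}{q}+2\beta\ord(c)\length(P/J)\,q^{d-1}\Bigr)\\
&\le2C\beta(1+\ord c)\length(P/J)\,q^{d-1}.
\end{align*}
In particular, $h=\lim\varphi(q)/q^d$.
\end{corollary}
\begin{proof}
Take $B_0$ from Proposition~\ref{compare}, and put $h=\sum h_i$ and $\ell=\length(P/J)$. Let $X$ be a $P$-module. Taking Frobenius powers of a saturated chain of ideals from $J$ to $P$, we filter $X/J^{[q]}X$ with $\ell$ factors, each of which is a quotient of $X/(x)^{[q]}X$. For $X=M$, this and \eqref{eq order} give
\[
\varphi(q)\le\beta\ell q^d,\qquad\nu_c(M/J^{[q]}M)\le\beta\ell\ord(c)\,q^{d-1}.
\]
For $X=B=B_0^{1/q'}$ with $z$ acting by $\alpha_i$, we also use Lemma~\ref{limit}(1) and get
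\[
h_i\le\ell,\qquad\limsup_{q'\to\infty}\frac{\nu_c(N_i)}{wq'^d}\le\ell\ord(c)\,q^{d-1}.
\]
Now divide the inequality of Proposition~\ref{compare} by $wq'^d$ and let $q'\to\infty$. The limits for $W$ and $W/cW$ are given by Lemma~\ref{limit}(1).
\end{proof}

\subsection{Main result}

Let $(R,\mf m)$ be a local ring of characteristic $p$ and embedding dimension at most $n$. Write $\widehat R$ as a quotient of $k_0[[X_1,\dots,X_n]]$, and let $k$ be an algebraic closure of $k_0$. The extension $k_0[[X]]\to k[[X]]$ is flat and local, and its closed fiber is a field. So completing and extending scalars preserves lengths, Hilbert functions, dimension, and depth. We may therefore assume, whenever convenient, that $R$ is a quotient of $k[[X_1,\dots,X_n]]$ with $k$ algebraically closed.

\begin{theorem}\label{main}
For every integer $n$ and every function $H$ there is a constant $C(n,H)$ with the following property. Let $(R,\mf m)$ be a Noetherian local ring of any prime characteristic $p$ and of embedding dimension at most $n$. Let $M\neq0$ be a finite $R$-module with Hilbert function $H$, and let $d=\dim M$. Then for every $\mf m$-primary ideal $I$ and every power $q$ of $p$,
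\[
\left|\frac{\length(M/I^{[q]}M)}{q^d}-\ehk(I,M)\right|\le\frac{C(n,H)\length(R/I)}{q}.
\]
\end{theorem}
\begin{proof}
Replacing $n$ by $n+1$, we may assume $n>d$. Replacing $I$ by its preimage, we may assume $R=k[[X_1,\dots,X_n]]$ with $k$ algebraically closed. Take $\beta$, $S$, and $c$ from Lemma~\ref{normalization}, and complete $x$ to a basis $x,z$ of the linear forms. The ideal $J=I\cap S[z]$ generates $I$ and has the same colength. Corollary~\ref{estimate} gives the result with $C(n,H)=2\beta(1+\beta)C(n-d,\beta)$.
\end{proof}

\begin{theorem}\label{CM}
For every $r$ there is a constant $C(r)$ with the following property. Let $(R,\mf m)$ be a Cohen--Macaulay local ring of prime characteristic, of multiplicity $r$, and of any dimension $d$. Let $I$ be an $\mf m$-primary ideal. Then for all $q$,
\[
\left|\frac{\length(R/I^{[q]})}{q^d}-\ehk(I)\right|\le\frac{C(r)\length(R/I)}q .
\]
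For $q\ge C(r)$, the left side is also at most $C(r)\ehk(I)/q$.
\end{theorem}
\begin{proof}
We may assume that $R$ is complete with algebraically closed coefficient field $k$. Let $x_1,\dots,x_d$ generate a minimal reduction of $\mf m$. Then $R$ is free of rank $r$ over $S=k[[x]]$, and $R=S[z_1,\dots,z_r]$ for some $z_j\in\mf m$. So Corollary~\ref{estimate} applies with $m=\beta=r$ and $c=1$, which gives the first assertion.

The corollary also gives $|\varphi(q)-hq^d|\le C(\varphi(q)+hq^d)/q$, where $C=C(r,r)$ and $h=\ehk(I)$. For $q\ge2C$ this forces $\varphi(q)\le3hq^d$, and then $|\varphi(q)-hq^d|\le4Chq^{d-1}$.
\end{proof}

\begin{remark}
In Theorem~\ref{main} the Hilbert function cannot be replaced by the multiplicity and the number of generators. The module $M=(x^N,y^N)\subset k[[x,y]]$ has two generators and $\eh(M)=\ehk(\mf m,M)=1$. However, $\length(M/\mf m^{[q]}M)=2q^2$ for all $q\le N$.
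\end{remark}

\subsection{Arbitrary families}

Let $(R\to A,I,M)$ be a family, and fix an integer $d\ge0$ with $\dim\widehat M(\mf p)\le d$ for all $\mf p$. If $k(\mf p)$ has positive characteristic and $q$ is a power of that characteristic, put
\[
\varphi_{\mf p}(q)=\dkp M(\mf p)/I(\mf p)^{[q]}M(\mf p),\qquad
\ehk(\mf p)=\lim_{q\to\infty}\frac{\varphi_{\mf p}(q)}{q^d}.
\]
Thus $\ehk(\mf p)$ is the Hilbert--Kunz multiplicity of $\widehat M(\mf p)$ if this module has dimension $d$, and it is zero otherwise. For the affine $I$-families of \cite{families}, taking $M=A$ and $d$ equal to the height of $I$ recovers the function studied there.

\begin{corollary}\label{ucon}
For every family there is a constant $C$ such that
\[
\left|\frac{\varphi_{\mf p}(q)}{q^d}-\ehk(\mf p)\right|\le\frac Cq
\]
for all $\mf p\in\Spec R$ with $\chr k(\mf p)>0$ and all powers $q$ of $\chr k(\mf p)$.
\end{corollary}
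\begin{proof}
Fibers with $\widehat M(\mf p)=0$ can be ignored. To the others, apply Theorem~\ref{main} over $k(\mf p)[[X_1,\dots,X_n]]$ with the maximal ideal. By Lemma~\ref{finite}, one constant $C'$ serves for all $\mf p$. This settles the fibers of dimension $d$.

Taking $q=1$ shows that the Hilbert--Kunz multiplicity of $\widehat M(\mf p)$, computed in its own dimension, is at most $H_{\mf p}(0)+C'$. So fibers of smaller dimension satisfy $\varphi_{\mf p}(q)\le(H_{\mf p}(0)+2C')q^{d-1}$, and $H_{\mf p}(0)$ is bounded.
\end{proof}

\begin{corollary}\label{cor semi}
Let $(R\to A,I,M)$ be any family over a Noetherian ring $R$ of characteristic $p>0$. Then $\mf p\mapsto\ehk(\mf p)$ is upper semicontinuous, that is, $\{\mf p\mid\ehk(\mf p)<t\}$ is open for every real $t$.
\end{corollary}
\begin{proof}
The number $\varphi_{\mf p}(q)$ is the dimension of the fiber at $\mf p$ of the finite $R$-module $M/I^{[q]}M$, so it is upper semicontinuous in $\mf p$. This property passes to uniform limits.
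\end{proof}

The constant in Corollary~\ref{ucon} does not depend on the characteristic, so we also obtain the following answer to Miller's question.

\begin{corollary}\label{Miller}
For any family over $\mathbb Z$ and any fixed $e\ge1$,
\[
\lim_{p\to\infty}\Bigl(\ehk(p\mathbb Z)-\frac{\varphi_{p\mathbb Z}(p^e)}{p^{ed}}\Bigr)=0 .
\]
\end{corollary}

\subsection{Hypersurfaces}

For a hypersurface, Proposition~\ref{compare} can be replaced by a concavity argument of the kind used for F-signature functions in \cite{BST}. The upper bound below is known and goes back to Dutta (\cite{Dutta}). Our contribution is the lower bound.

\begin{theorem}\label{hyper}
Let $(R,\mf m)$ be a local ring of characteristic $p$, dimension $d$, and multiplicity $r$, whose completion is a hypersurface. For every $\mf m$-primary ideal $I$ and every $q$,
\[
\frac qr\Bigl(1-\Bigl(1-\frac1q\Bigr)^r\Bigr)\ehk(I)\le\frac{\length(R/I^{[q]})}{q^d}\le\ehk(I).
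\]
In particular, $0\le\ehk(I)-\length(R/I^{[q]})/q^d\le\frac{r-1}{2q}\ehk(I)$.
\end{theorem}
\begin{proof}
By Weierstrass preparation, we may assume that $R=S[z]/(f)$ with $f$ monic of degree $r$. Let $J\subset S[z]$ be the preimage of $I$, let $B_0$ contain the roots $\alpha_1,\dots,\alpha_r$ of $f$, and let $B=B_0^{1/q'}$. Put $V=B[z]/J^{[q]}B[z]$ and $u_i=z-\alpha_i$, so that $f=\prod u_i$ and $V/fV=W$.

For $g\in J$ we have $g^q\equiv g(\alpha_i)^q$ modulo $u_i^q$. Hence $V/u_i^aV\cong N_i[u_i]/(u_i^a)$ for $a\le q$, and
\[
\nu_{u_i^a}(V)=a\length(N_i)\qquad(0\le a\le q).
\]
Taking $a=1$, Lemma~\ref{nu}(1) gives $\length(W)\le\sum\length(N_i)$.

For any $g\in B[z]$ the function $a\mapsto\nu_{u_i^ag}(V)$ is concave, because its successive differences $\length(u_i^agV/u_i^{a+1}gV)$ are non-increasing. Therefore
\[
\nu_{u_ig}(V)\ge\Bigl(1-\frac1q\Bigr)\nu_g(V)+\frac1q\nu_{u_i^qg}(V)\ge\Bigl(1-\frac1q\Bigr)\nu_g(V)+\length(N_i).
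\]
By induction, $\length(W)\ge\sum_i(1-1/q)^{i-1}\length(N_i)$. Averaging over all orderings of the roots gives
\[
\length(W)\ge\frac qr\Bigl(1-\Bigl(1-\frac1q\Bigr)^r\Bigr)\sum_i\length(N_i).
\]
Lemma~\ref{limit} now yields both inequalities with $\sum h_i$ in place of $\ehk(I)$. Letting $q\to\infty$ shows that $\sum h_i=\ehk(I)$. The last assertion follows from $(1-1/q)^{i-1}\ge1-(i-1)/q$.
\end{proof}

\begin{example}
The lower bound is attained for all $r$ and $q$. Indeed, for $R=k[[x_1,\dots,x_r]]/(x_1\cdots x_r)$ we have $\length(R/\mf m^{[q]})=q^r-(q-1)^r$ and $\ehk(R)=r$. This also shows that the order $1/q$ in Theorem~\ref{main} cannot be improved.
\end{example}

\subsection{Perturbations and limits}

Recall that $f_1,\dots,f_l\in\mf m$ is a filter-regular sequence if the kernel of multiplication by $f_i$ on $R/(f_1,\dots,f_{i-1})$ has finite length for each $i$.

\begin{corollary}\label{perturb}
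Let $(R,\mf m)$ be a Noetherian local ring of characteristic $p$, let $I$ be an $\mf m$-primary ideal, and let $f=f_1,\dots,f_l$ be a filter-regular sequence. There are $C$ and $N_0$ such that, for all $N\ge N_0$ and all $g=g_1,\dots,g_l$ with $g_i-f_i\in\mf m^N$,
\[
\bigl|\ehk(I,R/(f))-\ehk(I,R/(g))\bigr|\le C/N .
\]
\end{corollary}
\begin{proof}
By the main theorem of Ma, Quy, and Smirnov (\cite{MQS}), there is $N_0$ such that $R/(f)$ and $R/(g)$ have the same Hilbert function $H$ whenever all $g_i-f_i$ lie in $\mf m^{N_0}$. Choose $b$ such that $\mf m^{bq}\subseteq I^{[q]}$ for all $q$, and enlarge $N_0$ so that $N_0\ge b$.

Let $q$ be the largest power of $p$ with $bq\le N$. Then $(f)+I^{[q]}=(g)+I^{[q]}$. By Theorem~\ref{main}, the two multiplicities differ by at most $2C(n,H)\length(R/I)/q$, where $n$ is the embedding dimension of $R$. It remains to note that $q>N/(bp)$.
\end{proof}

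Example~\ref{ex A} shows that the order $1/N$ is optimal. For the last application we borrow the ultraproduct construction that was used for thresholds in \cite{dFM,BMS}.

\begin{corollary}\label{closed}
Fix $p$ and $d$. The set of Hilbert--Kunz multiplicities of $d$-dimensional Cohen--Macaulay local rings of characteristic $p$ is closed in $\mathbb R$.
\end{corollary}
\begin{proof}
Suppose that $R_1,R_2,\dots$ are such rings and that $\ehk(R_i)\to\xi$. Since $\eh(R_i)\le d!\ehk(R_i)$, we may pass to a subsequence of constant multiplicity $r$. As in Theorem~\ref{CM}, we may assume that $R_i$ has coefficient field $k_i$ and is free over $k_i[[x_1,\dots,x_d]]$, with a basis $1,b_2,\dots,b_r$ such that the $b_j$ lie in its maximal ideal $\mf m_i$.

Let $k$ be the ultraproduct of the $k_i$ along a nonprincipal ultrafilter. The structure constants of the $R_i$ are power series, and we take their ultraproducts coefficient by coefficient. This defines a commutative associative $k[[x]]$-algebra $R$, free on $1,b_2,\dots,b_r$, because each coefficient of each algebra axiom involves only finitely many coefficients of the structure constants.

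For each $q$, the ring $R/(x)^{[q]}R$ is the ultraproduct of the $rq^d$-dimensional algebras $R_i/(x)^{[q]}R_i$. Taking $q=1$, we see that $R$ is local with maximal ideal $\mf m=(x,b_2,\dots,b_r)$. It is Cohen--Macaulay of dimension $d$. For each fixed $q$, the equality $\length(R/\mf m^{[q]})=\length(R_i/\mf m_i^{[q]})$ holds on a set of indices in the ultrafilter, hence for infinitely many $i$. Theorem~\ref{CM} applied to these $R_i$ gives
\[
\left|\frac{\length(R/\mf m^{[q]})}{q^d}-\xi\right|\le\frac{C(r)}q .
\]
Thus $\ehk(R)=\xi$.
\end{proof}

\section{Questions}\label{s questions}

\subsection{The size of the constant}
Because Lemma~\ref{strata} sums over all subsets of $\Delta$, our constant $C(r)$ is exponential in a power of $r$. For hypersurfaces the optimal relative constant is $(r-1)/2$. Can $C(r)$ in Theorem~\ref{CM} be taken to be a polynomial in $r$?

\subsection{Relative estimates and F-signature}
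For the localizations of a fixed excellent ring, Lyu and Meng (\cite{LyuMeng}) bound the error term of $\length(J^{[q]}/I^{[q]})$ by a multiple of $\length(J/I)\,q^{d-1}$. This relative form is the one needed for F-signature, and our argument does not give it. For a Gorenstein ring one pair of ideals suffices, namely a minimal reduction $(x)$ of $\mf m$ and $(x):\mf m$. So Theorem~\ref{CM} bounds the rate of convergence to the F-signature of a Gorenstein ring in terms of the multiplicity. Does such a bound hold for all Cohen--Macaulay rings?

\subsection{Characteristic zero}
Corollary~\ref{Miller} reduces the existence of $\lim_{p\to\infty}\ehk(p\mathbb Z)$ to the existence of $\lim_{p\to\infty}\varphi_{p\mathbb Z}(p)/p^d$, but it proves neither. Also, the constant in Corollary~\ref{perturb} contains a factor of $p$, which comes from the gaps between the powers of $p$. If this factor could be removed, then the limits in characteristic zero would be $\mf m$-adically continuous wherever they exist.

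\end{document}
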